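\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\CP}{\mathbb P}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Griff}{\operatorname{Griff}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\spe}{\operatorname{sp}}

\begin{document}

\title[Griffiths groups and the complement of a conic]{Infinite torsion in Griffiths groups via the complement of a conic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schreieder's theorem that exterior product with the canonical class of a very general Enriques surface is injective on Chow groups modulo $2$.
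This is the result that produces Griffiths groups with infinite $2$-torsion.
We specialize an open subset of the Enriques surface to the complement of a plane conic, where the map has an explicit left inverse.
\end{abstract}

\maketitle

\section{Introduction}

For a smooth complex projective variety $Y$, let $A^i(Y)$ be the group of codimension $i$ cycles modulo algebraic equivalence.
The kernel of the cycle class map $A^i(Y)\to H^{2i}(Y,\Z)$ is the Griffiths group $\Griff^i(Y)$.
It can be nonzero by Griffiths \cite{griffiths}, of infinite rank by Clemens \cite{clemens}, and infinite modulo every prime by Totaro \cite{totaro}.
Schoen \cite{schoen-torsion} found torsion in Griffiths groups and raised the question whether there can be infinitely much of it.

\subsection{Main result}

Schreieder answered Schoen's question with the following example.

\begin{theorem}[{\cite[Theorem 1.1]{Sch}}]\label{thm:JC}
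If $C$ is a very general complex plane quartic and $X$ is a very general complex Enriques surface, then the group $\Griff^3(X\times JC)[2]$ is infinite.
\end{theorem}

The cycles in question are products of the canonical class $K_X$ with the cycles on the Jacobian $JC$ provided by Totaro's theorem.
The difficulty is to tell these products apart.

\subsection{An injectivity theorem}

That difficulty is settled by the main theorem of \cite{Sch}.
The purpose of this note is to give an elementary proof of it.

\begin{theorem}[{\cite[Theorem 1.3]{Sch}}]\label{thm:main}
Fix a smooth complex projective variety $Y$.
For all Enriques surfaces $X$ outside a countable union of proper closed subsets of the moduli space, and for all $i$, the composition
$$
A^i(Y)/2\xrightarrow{\ z\,\mapsto\, K_X\times z\ } A^{i+1}(X\times Y)[2]\longrightarrow A^{i+1}(X\times Y)/2
$$
is injective. In particular, so is the first map.
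\end{theorem}

The proof in \cite{Sch} translates the problem into refined unramified cohomology \cite{Sch-refined} and constructs product and specialization maps in that theory.
It then requires a semi-stable degeneration of $X$ across which the nonzero Brauer class extends.
The generalizations by Alexandrou \cite{Ale} to torsion of any order and by Alexandrou--Zhou \cite{AZ} to higher Chow groups rest on refined unramified cohomology as well.

The proof below takes place entirely in Chow groups.
Its tools are the localization sequence, the Chow groups of $\CP^1\times Y$, and Fulton's specialization map.
It also applies to torsion of any order, see Theorem \ref{thm:n}.

\subsection{Degenerations of Enriques surfaces}

A general Enriques surface has an open subset of the form $\{f=0\}/\pm1$, where $f(x_1,x_2,x_3)$ is an even polynomial of degree at most two in each variable.
We let $f$ tend to $x_1^2+x_2^2+x_3^2-1$.
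This gives a smooth, non-proper family with special fibre
$$
\{x_1^2+x_2^2+x_3^2=1\}/\pm1\ \simeq\ \CP^2\setminus Q,
$$
where $Q$ is a smooth conic.

The surface $\CP^2\setminus Q$ is also an open subset of an end component in the flower pot degenerations of Persson and Horikawa \cite{persson,horikawa}, which are the degenerations used in \cite{Sch}.
Our observation is that this open subset alone detects the cycles $K_X\times z$.

\subsection{Outline of the argument}

As $K_X$ is numerically trivial, one cannot recover $z$ from $K_X\times z$ by intersecting with a curve on $X$ and projecting to $Y$.
On $\CP^2\setminus Q$ this becomes possible modulo $2$, because a line has even intersection number with $Q$ and odd intersection number with $K_{\CP^2}$.
Now divisibility by $2$ is preserved by specialization, whether or not the family is proper.
So if $K_X\times z$ is divisible by $2$, then so is $K_{\CP^2\setminus Q}\times z$, and hence so is $z$.

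The strategy of degenerating $X$ while $Y$ stays fixed is taken from \cite{Sch}.
Earlier results on products with torsion divisor classes are due to Schoen \cite{schoen-product} and Soul\'e--Voisin \cite{SV}.
Our computation on $\CP^2\setminus Q$ is an easy case of the K\"unneth formula for Chow groups of linear varieties, cf.\ \cite{totaro-linear}.
For a different problem on Griffiths groups, Lange \cite{lange} has recently also combined specialization in affine families with intersection numbers modulo $2$.

\section{Preliminaries}

\subsection{Conventions}

We write $G[n]$ and $G/n$ for the kernel and cokernel of multiplication by $n$ on an abelian group $G$.
A ring used as a subscript indicates base change.
Line bundles are identified with their first Chern classes.

\subsection{Algebraic equivalence}\label{subsec:alg}

We recall two standard facts about a smooth complex projective variety $Y$.
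First, the algebraically trivial classes in $\CH^i(Y)$ form a divisible group, since they come from Jacobians of curves \cite[Lemma 7.10]{BO}. Hence
\begin{equation}\label{eq:A=CH}
A^i(Y)/n=\CH^i(Y)/n\qquad\text{for all }n\geq1.
\end{equation}
Second, if $Y=Y_k\times_k\C$ for an algebraically closed subfield $k\subset \C$, then every class in $A^i(Y)$ is represented by a cycle defined over $k$.
Indeed, every connected component of the Hilbert scheme of $Y$ is defined over $k$ and contains a $k$-point.

\subsection{Specialization}

Let $R$ be a discrete valuation ring with fraction field $F$ and residue field $\kappa$, and let $\mathcal Z$ be a smooth separated $R$-scheme of finite type.
By \cite[\S20.3]{fulton}, there is a homomorphism
$$
\spe:\CH^j(\mathcal Z_F)\longrightarrow \CH^j(\mathcal Z_\kappa)
$$
with $\spe(\gamma|_{\mathcal Z_F})=\gamma|_{\mathcal Z_\kappa}$ for all $\gamma\in\CH^j(\mathcal Z)$.
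Properness is not required: two extensions to $\mathcal Z$ of a class on $\mathcal Z_F$ differ by a class supported on $\mathcal Z_\kappa$, and such a class restricts to zero on $\mathcal Z_\kappa$ because this divisor is principal.

Suppose that $R$ contains a field $k$ and that $\mathcal Z=\mathcal U\times_kY_k$, with $\mathcal U$ smooth over $R$ and $Y_k$ smooth over $k$.
Let $\mathcal L$ be a line bundle on $\mathcal U$ and let $z$ be a cycle on $Y_k$.
Taking $\gamma=c_1(\pr_1^*\mathcal L)\cap[\mathcal U\times_k z]$, we get
\begin{equation}\label{eq:sp}
\spe(\mathcal L_F\times z_F)=\mathcal L_\kappa\times z_\kappa .
\end{equation}

\section{Product maps on the complement of a conic}

Put $q:=x_1^2+x_2^2+x_3^2$, $Q:=\{q=0\}\subset\CP^2$ and $S:=\CP^2\setminus Q$.
These are defined over $\Q$; in this section we regard them over $\C$.

\begin{lemma}\label{lem:conic}
For every smooth complex variety $Y$, the map
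$$
\CH^i(Y)/2\longrightarrow \CH^{i+1}(S\times Y)/2,\qquad z\mapsto K_S\times z
$$
has a left inverse.
\end{lemma}

\begin{proof}
Let $h\in\CH^1(\CP^2)$ be the class of a line and consider
$$
\rho:\CH^{i+1}(\CP^2\times Y)\longrightarrow\CH^i(Y),\qquad \rho(\gamma):=\pr_{2*}(\pr_1^*h\cdot\gamma).
$$
Then $\rho(h\times a)=a$ for $a\in\CH^i(Y)$, and $\rho(pt\times b)=0$ for $b\in\CH^{i-1}(Y)$.
We have the localization sequence \cite[Proposition 1.8]{fulton}
$$
\CH^i(Q\times Y)\longrightarrow\CH^{i+1}(\CP^2\times Y)\longrightarrow\CH^{i+1}(S\times Y)\longrightarrow0 .
$$
Since $Q\simeq\CP^1$, its first term is generated by the classes $[Q]\times a$ and $pt\times b$, see \cite[Theorem 3.3]{fulton}.
Their images under $\rho$ are $2a$ and $0$.
Hence $\rho$ induces a homomorphism $\CH^{i+1}(S\times Y)/2\to\CH^i(Y)/2$.
As $K_S=-3h|_S$, it sends $K_S\times z$ to $-3z=z\in\CH^i(Y)/2$.
\end{proof}

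\section{Affine degenerations of Enriques surfaces}\label{sec:Enriques}

Let $V$ be the $14$-dimensional complex vector space spanned by the monomials
$$
x_1^ax_2^bx_3^c\qquad\text{with }0\leq a,b,c\leq2\text{ and }a+b+c\text{ even}.
$$
A nonzero $f\in V$ defines a surface $T_f\subset(\CP^1)^3$ of tridegree $(2,2,2)$.
It is preserved by the involution $\iota:x\mapsto -x$, whose fixed locus is $\{0,\infty\}^3$.
The linear system $V$ has no base points, as it contains the eight monomials with $a,b,c\in\{0,2\}$.
By Bertini's theorem, the $f$ for which $T_f$ is smooth and misses $\{0,\infty\}^3$ form a dense open subset $V^\circ\subset V$, which is defined over $\Q$.
For $f\in V^\circ$, adjunction and the Lefschetz theorem show that $T_f$ is a K3 surface, and so
$$
X_f:=T_f/\iota
$$
is an Enriques surface.

Let $W:=(\A^3_\Q\setminus\{0\})/\pm1$, a smooth threefold over $\Q$.
Even polynomials are regular functions on $W$.
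If $f\in V^\circ$ has coefficients in a subfield $F\subset\C$, we put
$$
U_{f,F}:=\{f=0\}\subset W_F .
$$
This is a smooth surface, because its base change to $\C$ is the open subset $(T_f\cap\A^3)/\iota$ of $X_f$.

Let $k\subset\C$ be a countable subfield.
We call $f\in V$ \emph{$k$-generic} if its $14$ coefficients are algebraically independent over $k$.
Such an $f$ lies in $V^\circ$.

\begin{proposition}\label{prop:degeneration}
Let $f\in V$ be $k$-generic, and let $F\subset\C$ be a finitely generated extension of $k$ that contains the coefficients of $f$.
Then there are a discrete valuation ring $R\supset k$, with fraction field $F$ and some residue field $\kappa$, and a smooth quasi-projective $R$-scheme $\mathcal U$ such that $\mathcal U_F=U_{f,F}$ and $\mathcal U_\kappa\simeq S_\kappa$.
\end{proposition}

\begin{proof}
Note that $q-1\in V$.
The coefficients $t_1,\dots,t_{14}$ of $f-(q-1)$ are algebraically independent over $k$, so they are part of a transcendence basis $t_1,\dots,t_N$ of $F/k$.
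The order of vanishing at the origin of $\A^N_k$ is a discrete valuation on $k(t_1,\dots,t_N)$ that is trivial on $k$.
Extend it to a discrete valuation on the finite extension $F$, and let $R\subset F$ be the valuation ring.
All $t_j$ lie in the maximal ideal of $R$.
Thus $f$ has coefficients in $R$ and reduces to $q-1$ over $\kappa$.

Let $\mathcal U:=\{f=0\}\subset W_R$.
Its generic fibre is $U_{f,F}$ and its special fibre is $\{q=1\}/\pm1$.
The projection $\{q=1\}\to S_\kappa$, $x\mapsto[x]$, is an \'etale double cover with involution $-1$: over the chart $x_j\neq0$ it is given by $x_j^2=q(x/x_j)^{-1}$.
Hence $\mathcal U_\kappa\simeq S_\kappa$.
Finally, $\mathcal U$ is cut out by one equation in the smooth $R$-scheme $W_R$, and both of its fibres are smooth surfaces.
It is therefore smooth over $R$ by the Jacobian criterion.
\end{proof}

It remains to relate $k$-generic polynomials to very general points of the moduli space $\mathcal M$ of complex Enriques surfaces.
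Recall that $\mathcal M$ is an irreducible quasi-projective variety of dimension $10$ whose points correspond to the isomorphism classes of Enriques surfaces, see \cite{horikawa} and \cite[Chapter VIII]{BHPV}.

\begin{lemma}\label{lem:moduli}
Every Enriques surface outside a countable union of proper closed subsets of $\mathcal M$ is isomorphic to $X_f$ for some $k$-generic $f\in V$.
\end{lemma}

\begin{proof}
The classifying morphism $\mu:V^\circ\to\mathcal M$ is known to be dominant, see \cite[Appendix]{BN}.
Here is a dimension count that proves this.
Let $X$ be an Enriques surface with K3 cover $T$.
An isomorphism $X\simeq X_f$ lifts to an embedding $T\to(\CP^1)^3$ that is equivariant for the two involutions and determines $f$ up to a scalar.
Its three components are given by complete pencils, because $\mathcal O(-1,-2,-2)$ and its permutations have no cohomology on $(\CP^1)^3$.
As $\Pic T$ is countable, there are only countably many choices for the pencils.
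Each choice determines the embedding up to the centralizer of $\iota$ in $\PGL_2^3$, which has dimension $3$.
So the fibres of $\mu$ have dimension at most $4$, and its image has dimension $10$.

The $f\in V$ that are not $k$-generic form a countable union of hypersurfaces $H_1,H_2,\dots$.
By Chevalley's theorem, $\mu(V^\circ\setminus(H_1\cup\dots\cup H_j))$ contains a dense open subset $\mathcal M_j\subset\mathcal M$.
For $m\in\bigcap_j\mathcal M_j$, the fibre $\mu^{-1}(m)$ is not covered by finitely many of the $H_j$.
Hence one of its irreducible components lies in no $H_j$.
Since $\C$ is uncountable, this component contains a $k$-generic point.
\end{proof}

\section{An injectivity theorem}

\begin{theorem}\label{thm:generic}
Let $k\subset\C$ be a countable algebraically closed field, let $Y_k$ be a smooth projective $k$-variety, and put $Y:=Y_k\times_k\C$.
If $f\in V$ is $k$-generic, then
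$$
A^i(Y)/2\longrightarrow A^{i+1}(X_f\times Y)/2,\qquad z\mapsto K_{X_f}\times z
$$
is injective for all $i$.
\end{theorem}

\begin{proof}
By Section \ref{subsec:alg}, an element of the kernel is represented by $z_\C$ for a cycle $z$ on $Y_k$, and $K_{X_f}\times z_\C$ is divisible by $2$ in $\CH^{i+1}(X_f\times Y)$.
Restrict this relation to the open subset $U_{f,\C}\times Y$.
It involves only finitely many subvarieties and rational functions.
So there is a finitely generated extension $F\subset \C$ of $k$, containing the coefficients of $f$, such that
$$
K_{U_{f,F}}\times z_F=0\in\CH^{i+1}(U_{f,F}\times_F Y_F)/2 .
$$
For this field $F$, let $R$, $\kappa$ and $\mathcal U$ be as in Proposition \ref{prop:degeneration}.
Applying \eqref{eq:sp} to the line bundle $\mathcal L=\Omega^2_{\mathcal U/R}$, we obtain
$$
K_{S_\kappa}\times z_\kappa=0\in\CH^{i+1}(S_\kappa\times_\kappa Y_\kappa)/2 .
$$
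Since $F$ is countable, so is $\kappa$, and there is an embedding $\kappa\hookrightarrow\C$ which is the identity on $k$.
Base change along this embedding turns $Y_\kappa$ into $Y$ and $z_\kappa$ into $z_\C$.
Thus $K_{S_\C}\times z_\C$ vanishes in $\CH^{i+1}(S_\C\times Y)/2$.
By Lemma \ref{lem:conic}, $z_\C$ vanishes in $\CH^i(Y)/2=A^i(Y)/2$.
\end{proof}

\section{Proof of Theorems \ref{thm:JC} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first map is well-defined because $2K_X=0$.
Choose a countable algebraically closed field $k\subset\C$ over which $Y$ is defined.
By Lemma \ref{lem:moduli}, every $X$ outside a countable union of proper closed subsets of $\mathcal M$ is isomorphic to $X_f$ with $f$ $k$-generic.
For these surfaces, the composition is injective by Theorem \ref{thm:generic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:JC}]
As in \cite{Sch}, we use Totaro's theorem \cite{totaro}: if $J$ is a very general principally polarized complex abelian threefold, then $\CH^2(J)/\ell$ is infinite for every prime $\ell$.
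This applies to $J=JC$, so $A^2(JC)/2$ is infinite by \eqref{eq:A=CH}.
The group $A^2(JC)/\Griff^2(JC)\subset H^4(JC,\Z)$ is finitely generated.
Hence the image of $\Griff^2(JC)$ in $A^2(JC)/2$ has finite index and is infinite.
For $z\in\Griff^2(JC)$, the class $K_X\times z$ is homologically trivial and killed by $2$.
By Theorem \ref{thm:main}, infinitely many of these classes are distinct.
\end{proof}

\section{Further applications}

For every $n\geq2$, Alexandrou \cite{Ale} proved an analogue of Theorem \ref{thm:main} modulo $n$, using certain $\Z/n$-quotients of complete intersections in $\CP^5$.
We obtain such an analogue by replacing the conic with a rational curve of degree $n$.

Let $V_n$ be spanned by the monomials $x_1^ax_2^bx_3^c$ with $0\leq a,b,c\leq n$ and $n\mid a+b+c$.
This is a base point free linear system of tridegree $(n,n,n)$ on $(\CP^1)^3$.
Its members are preserved by the scaling action of $\mu_n$, which is free on $P:=(\CP^1)^3\setminus\{0,\infty\}^3$.
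As in Section \ref{sec:Enriques}, a general $f\in V_n$ defines a smooth projective surface $X_f=T_f/\mu_n\subset P/\mu_n$.
Let $L$ be the line bundle on $P/\mu_n$ whose local sections are the functions $s$ on $P$ with $s(\zeta x)=\zeta s(x)$ for $\zeta\in\mu_n$.
It is defined over $\Q$, and $L^{\otimes n}$ is trivial.

\begin{theorem}\label{thm:n}
Let $k$ and $Y$ be as in Theorem \ref{thm:generic}.
If the coefficients of $f\in V_n$ are algebraically independent over $k$, then
$$
A^i(Y)/n\longrightarrow A^{i+1}(X_f\times Y)/n,\qquad z\mapsto L|_{X_f}\times z
$$
is injective for all $i$.
\end{theorem}

\begin{proof}
We now take $q:=x_1^{n-1}x_2-x_3^n$, $Q:=\{q=0\}$ and $S:=\CP^2\setminus Q$.
The complement of $[0:1:0]$ in $Q$ is isomorphic to $\A^1$.
By \cite[Propositions 1.8 and 1.9]{fulton}, the Chow groups of $Q\times Y$ are therefore still generated by the classes $[Q]\times a$ and $pt\times b$.
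Since $[Q]=nh$, the map $\rho$ from Lemma \ref{lem:conic} induces a left inverse of
\begin{equation}\label{eq:n}
\CH^i(Y)/n\longrightarrow\CH^{i+1}(S_\C\times Y)/n,\qquad z\mapsto h\times z .
\end{equation}

On $W:=(\A^3\setminus\{0\})/\mu_n$, the sections $x_1,x_2,x_3$ generate $L$.
So $L|_W$ is the pullback of $\mathcal O(1)$ under the projection $W\to\CP^2$.
We have $q-1\in V_n$, and the projection identifies $\{q=1\}/\mu_n$ with $S$.
For any finitely generated extension $F\subset\C$ of $k$ containing the coefficients of $f$, the construction in Proposition \ref{prop:degeneration} thus gives a smooth $R$-scheme $\mathcal U=\{f=0\}\subset W_R$ with special fibre $S_\kappa$, on which $L$ restricts to $h$.

Let $z$ be a cycle on $Y_k$ such that $L|_{X_f}\times z_\C$ is divisible by $n$.
The proof of Theorem \ref{thm:generic}, with $\mathcal L=L|_{\mathcal U}$, shows that $z_\C$ lies in the kernel of \eqref{eq:n}.
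Hence $z_\C$ is divisible by $n$, and we conclude by Section \ref{subsec:alg}.
\end{proof}

Take $n=\ell$ prime and $Y=JC$.
The proof of Theorem \ref{thm:JC} then shows that $\Griff^3(X_f\times JC)[\ell]$ is infinite.
This recovers the existence of fivefolds with infinite $\ell$-torsion in their Griffiths group, first shown for odd $\ell$ in \cite[Theorem 1.1]{Ale}.

\begin{thebibliography}{BHPV04}

\bibitem[Ale23]{Ale}
T.~Alexandrou, \emph{Torsion in Griffiths groups}, arXiv:2303.04083.

\bibitem[AZ25]{AZ}
T.~Alexandrou and L.~Zhou, \emph{Torsion higher Chow cycles modulo $\ell$}, arXiv:2503.20004.

\bibitem[BHPV04]{BHPV}
W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, Berlin, 2004.

\bibitem[BO74]{BO}
S.~Bloch and A.~Ogus, \emph{Gersten's conjecture and the homology of schemes}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ \textbf{7} (1974), 181--201.

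\bibitem[BN16]{BN}
L.~Borisov and H.~Nuer, \emph{Ulrich bundles on Enriques surfaces}, arXiv:1606.01459.

\bibitem[Cle83]{clemens}
H.~Clemens, \emph{Homological equivalence, modulo algebraic equivalence, is not finitely generated}, Publ.\ Math.\ IH\'ES \textbf{58} (1983), 19--38.

\bibitem[Ful98]{fulton}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, Berlin, 1998.

\bibitem[Gri69]{griffiths}
P.~Griffiths, \emph{On the periods of certain rational integrals I, II}, Ann.\ of Math.\ \textbf{90} (1969), 460--541.

\bibitem[Hor78]{horikawa}
E.~Horikawa, \emph{On the periods of Enriques surfaces I, II}, Math.\ Ann.\ \textbf{234} (1978), 73--88, and \textbf{235} (1978), 217--246.

\bibitem[Lan26]{lange}
J.~Lange, \emph{A rationally connected variety with non-trivial Griffiths group}, arXiv:2612.13540.

\bibitem[Per77]{persson}
U.~Persson, \emph{On degenerations of algebraic surfaces}, Mem.\ Amer.\ Math.\ Soc.\ \textbf{11} (1977), no.~189.

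\bibitem[Schoe92]{schoen-torsion}
C.~Schoen, \emph{Some examples of torsion in the Griffiths group}, Math.\ Ann.\ \textbf{293} (1992), 651--679.

\bibitem[Schoe00]{schoen-product}
C.~Schoen, \emph{On certain exterior product maps of Chow groups}, Math.\ Res.\ Lett.\ \textbf{7} (2000), 177--194.

\bibitem[Sch23]{Sch-refined}
S.~Schreieder, \emph{Refined unramified cohomology of schemes}, Compos.\ Math.\ \textbf{159} (2023), 1466--1530.

\bibitem[Sch25]{Sch}
S.~Schreieder, \emph{Infinite torsion in Griffiths groups}, J.\ Eur.\ Math.\ Soc.\ \textbf{27} (2025), 2571--2601; arXiv:2011.15047.

\bibitem[SV05]{SV}
C.~Soul\'e and C.~Voisin, \emph{Torsion cohomology classes and algebraic cycles on complex projective manifolds}, Adv.\ Math.\ \textbf{198} (2005), 107--127.

\bibitem[Tot14]{totaro-linear}
B.~Totaro, \emph{Chow groups, Chow cohomology, and linear varieties}, Forum Math.\ Sigma \textbf{2} (2014), e17.

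\bibitem[Tot16]{totaro}
B.~Totaro, \emph{Complex varieties with infinite Chow groups modulo $2$}, Ann.\ of Math.\ \textbf{183} (2016), 363--375.

\end{thebibliography}

\end{document}
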